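\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\LL}{\mathcal L}
\newcommand{\ep}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spec}{spec}

\begin{document}

\title[Dispersive profiles at the sharp exponents]{The lack of compactness in the sharp-admissible Strichartz inequalities, without curvature assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fanelli and Visciglia decomposed bounded sequences of $\dot H^s$ into profiles for a general homogeneous propagator, with a remainder which is small in non-sharp Strichartz norms. We prove a profile decomposition at all the sharp admissible exponents $2<p,q<\infty$. It holds for every hermitian matrix symbol which satisfies a dispersive estimate, at any rate, and is tame (for instance semialgebraic, or homogeneous and analytic away from the origin). No condition on curvature, homogeneity or multiplicity of the eigenvalues is imposed. The main step is a quantitative inverse theorem, by which compactness is lost only through Knapp examples. The decomposition fails for $p=2$, and it can fail for $q=\infty$ or for symbols which are only smooth.
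\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A profile decomposition lists the ways in which a bounded sequence can fail to be compact in a critical inequality. Following the concentration-compactness method of P.-L. Lions, such a description was obtained for the Sobolev embedding by Solimini and G\'erard \cite{S,G}, and for the wave and Schr\"odinger equations by Bahouri--G\'erard and Keraani \cite{BG,K}. Since the work of Kenig and Merle \cite{KM}, it has been a basic tool for critical dispersive problems. Fanelli and Visciglia found a version which does not depend on the equation. In its statement, and in the whole paper, functions on $\R^d$ take values in $\C^N$, the symbol $\LL(\xi)$ is a hermitian $N\times N$ matrix, and $L^p_tL^q_x=L^p(\R;L^q(\R^d))$.

\begin{thm}[Fanelli--Visciglia \cite{FV}]\label{thm:FV}
Let $\LL$ be $\alpha$-homogeneous, let $0<s<d/2$, and assume that $e^{it\LL(D)}:\dot H^s\to L^p_tL^q_x$ is bounded for some $2\le p<q\le\infty$. Then any bounded sequence in $\dot H^s$ has a subsequence of the form
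\begin{equation}\label{eq:FV}
u_n=\sum_{j=1}^JG^j_nU^j+R^J_n,\qquad
G_n^jU=(h^j_n)^{s-\frac d2}e^{it^j_n\LL(D)}\Big[U\Big(\frac{\cdot-x^j_n}{h^j_n}\Big)\Big].
\end{equation}
The parameters of $(G^j_n)^{-1}G^k_n$ leave every compact set if $j\ne k$, the squared $\dot H^s$-norms decouple as $n\to\infty$, and
$\lim_J\limsup_n\|e^{it\LL(D)}R^J_n\|_{L^{\tilde p}_tL^{\tilde q}_x}=0$ whenever $\frac\alpha{\tilde p}+\frac d{\tilde q}=\frac d2-s$ and $p<\tilde p<\infty$.
\end{thm}

The proof interpolates with the Sobolev embedding. For this reason it misses the sharp admissible exponents, such as those of the $L^2$ Schr\"odinger estimates and of the $\dot H^{1/2}$ wave estimate. There \eqref{eq:FV} is no longer sufficient, because mass can concentrate on small sets of frequencies.

The sharp exponents have been treated equation by equation. See \cite{MV,CK,BV} for the Schr\"odinger equation, \cite{R} for the wave equation, \cite{KSV} for Klein--Gordon, \cite{JSS,DFY} for some higher order equations, and \cite{FLS} for the sphere. For the non-elliptic Schr\"odinger equation in dimension two, see \cite{RV,DMPS} and the recent paper \cite{BOS}. When $d\ge2$, these works rest on restriction estimates beyond the Stein--Tomas range, typically bilinear ones such as \cite{T}, and these depend on the geometry of the surface. The Strichartz inequalities themselves need only a dispersive estimate \cite{KT}, and so do their versions for orthonormal systems \cite{HT}. We show that, for tame symbols, the same is true of the profile decomposition.

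We call a set or a function \emph{tame} if it is definable in the o-minimal structure $\R_{\rm an,exp}$ (see \cite{D,DM}). This means that it is described by a first order formula over the reals involving polynomials, the exponential, and restrictions of analytic functions to compact cubes. Semialgebraic symbols are tame, and so are homogeneous symbols which are real analytic on $\R^d\setminus\{0\}$.

Fix a radial semialgebraic function $\chi\ge0$ of class $C^{d+1}$, supported in $\{1/2\le|\xi|\le2\}$, with $\sum_{\lambda\in2^\Z}\chi(\xi/\lambda)^2=1$ for $\xi\neq0$. Put $P_\lambda=\chi(D/\lambda)$. Our assumptions are the following:
\begin{itemize}
\item[(H1)] the symbol $\LL$ is tame;
\item[(H2)] there are $\sigma>0$ and a tame function $w:(0,\infty)\to(0,\infty)$, with $w(\lambda)\simeq w(\lambda')$ for $1/2\le\lambda/\lambda'\le2$, such that
\[
\|e^{it\LL(D)}P_\lambda f\|_{L^\infty}\le Cw(\lambda)|t|^{-\sigma}\|f\|_{L^1},\qquad t\ne0,\quad\lambda\in2^\Z.
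\]
\end{itemize}
Define $S_qf=e^{it\LL(D)}w(|D|)^{\frac1q-\frac12}f$. By \cite{KT} and the Littlewood--Paley inequality,
\begin{equation}\label{eq:str}
\|S_qf\|_{L^p_tL^q_x}\le C\|f\|_{L^2}
\end{equation}
for the sharp admissible pairs
\begin{equation}\label{eq:adm}
\frac1p=\sigma\Big(\frac12-\frac1q\Big),\qquad 2<p,q<\infty,
\end{equation}
and also at the endpoint $p=2$ if $\sigma>1$.

\begin{definition}
A parallelepiped $\Omega\subset\R^d$ is a \emph{$\Lambda$-Knapp box} if there are $\lambda>0$ and a real affine function $\ell$ such that
\[
\lambda/2\le|\xi|\le2\lambda,\qquad
\dist\big(\ell(\xi),\spec\LL(\xi)\big)\le\Lambda\big(|\Omega|/w(\lambda)\big)^{1/\sigma}
\qquad\text{for all }\xi\in\Omega.
\]
A \emph{frame} is a sequence of unitary operators on $L^2$ of the form
\[
g_nU=e^{it_n\LL(D)}\Big[|\det A_n|^{\frac12}e^{i\xi_n\cdot(x-x_n)}U\big(A_n^{\mathsf T}(x-x_n)\big)\Big],
\]
with $t_n\in\R$, $x_n,\xi_n\in\R^d$ and $A_n\in GL_d(\R)$. It is a \emph{Knapp frame} if the boxes $\xi_n+A_n[0,1]^d$ are $\Lambda$-Knapp for some $\Lambda$ independent of $n$.
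\end{definition}

Our main result is the following.

\begin{thm}\label{thm:main}
Assume {\rm(H1)--(H2)}, and let $(f_n)$ be bounded in $L^2$. After passing to a subsequence, there are Knapp frames $(g^j_n)$ and functions $U^j\in L^2$, $j\ge1$, such that the decompositions
\begin{equation}\label{eq:dec}
f_n=\sum_{j=1}^Jg^j_nU^j+R^J_n,\qquad J\ge1,
\end{equation}
have the following properties. As $n\to\infty$,
\begin{gather}
(g^j_n)^{-1}g^k_nU^k\rightharpoonup0\quad(j<k),\qquad
(g^j_n)^{-1}R^J_n\rightharpoonup0\quad(j\le J),\label{eq:orth}\\
\|f_n\|_{L^2}^2=\sum_{j=1}^J\|U^j\|_{L^2}^2+\|R^J_n\|_{L^2}^2+o(1).\label{eq:pyth}
\end{gather}
Moreover, for every pair $(p,q)$ satisfying \eqref{eq:adm},
\begin{equation}\label{eq:rest}
\lim_{J\to\infty}\limsup_{n\to\infty}\|S_qR^J_n\|_{L^p_tL^q_x}=0.
\end{equation}
\end{thm}

It follows from an inverse theorem with polynomial bounds.

\begin{thm}\label{thm:inv}
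Assume {\rm(H1)--(H2)} and \eqref{eq:adm}. There is $C$ with the following property. If $0<\delta\le1/2$, $\|f\|_{L^2}\le1$ and $\|S_qf\|_{L^p_tL^q_x}\ge\delta$, then
\[
\|e^{it\LL(D)}\one_\Omega(D)f\|_{L^\infty_{t,x}}\ge\delta^C|\Omega|^{1/2}
\]
for some $\delta^{-C}$-Knapp box $\Omega$. In particular, for some $\theta>0$,
\[
\|S_qf\|_{L^p_tL^q_x}\le C\|f\|_{L^2}^{1-\theta}
\Big(\sup_\Omega|\Omega|^{-\frac12}\|e^{it\LL(D)}\one_\Omega(D)f\|_{L^\infty_{t,x}}\Big)^\theta,
\]
where the supremum is over all parallelepipeds.
\end{thm}

For $\LL(D)=\Delta$, the last inequality is known, with cubes in place of parallelepipeds; see \cite{KV}. The next theorem shows that neither end of the range \eqref{eq:adm} can be added, and that tameness cannot be replaced by smoothness.

\begin{thm}\label{thm:opt}
In each of the following cases {\rm(H2)} holds, and there is a bounded sequence $(f_n)$ in $L^2$ such that $g_n^{-1}f_n\rightharpoonup0$ for every frame, while $\liminf_n\|S_qf_n\|_{L^p_tL^q_x}>0$:
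\begin{itemize}
\item[(i)] any symbol satisfying {\rm(H2)} with $\sigma>1$, and $(p,q)=(2,\frac{2\sigma}{\sigma-1})$;
\item[(ii)] $d\ge2$, $\LL(\xi)=(|\xi|-1)^2$, $\sigma=\frac12$, $w(\lambda)=\lambda^{d-1}$, and $(p,q)=(4,\infty)$;
\item[(iii)] a suitable scalar $2$-homogeneous $\LL\in C^\infty(\R^2\setminus\{0\})$ with nondegenerate Hessian, $\sigma=1$, $w=1$, and $p=q=4$.
\end{itemize}
Hence \eqref{eq:dec}, \eqref{eq:pyth} and \eqref{eq:rest} cannot hold together in these cases, even with arbitrary frames.
\end{thm}

\begin{remark}
If $\LL$ is $\alpha$-homogeneous, it is enough to check (H2) for $\lambda=1$, and $w(\lambda)=\lambda^{d-\alpha\sigma}$. Then $S_q=e^{it\LL(D)}|D|^{-s}$, with $\frac\alpha p+\frac dq=\frac d2-s$. Taking $f_n=|D|^su_n$, we get a decomposition of bounded sequences of $\dot H^s$, with no restriction on the sign of $s$.
\end{remark}

\begin{remark}
By Lemma \ref{lem:knapp}, every $\Lambda$-Knapp box carries the Fourier transform of a function for which \eqref{eq:str} can be reversed, with a constant depending on $\Lambda$. So these boxes are the right ones.

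Theorem \ref{thm:main} also covers the non-sharp pairs with $2<p,q<\infty$, since these satisfy \eqref{eq:adm} with a smaller $\sigma$. If $\LL$ is homogeneous, Lemma \ref{lem:knapp} shows that the Knapp boxes for such a smaller $\sigma$ have $|\Omega|\gtrsim_\Lambda\lambda^d$. Then $(A_n/\lambda_n,\xi_n/\lambda_n)$ is precompact and can be absorbed in the profile. Only the translations and dilations of \eqref{eq:FV} remain.
\end{remark}

\begin{remark}\label{rem:infty}
Theorem \ref{thm:FV} assumes one Strichartz estimate and no regularity of $\LL$. At the sharp exponents some regularity is necessary, by Theorem \ref{thm:opt}(iii). We do not know whether, for tame symbols, (H2) can be replaced by a single Strichartz estimate with smaller $p$ on the same line.

Under the hypotheses of Theorem \ref{thm:FV} alone, its conclusion can be extended to $\tilde p=\infty$. This case was left open in \cite[Remark 1.2]{FV}, and we give the short argument at the end of Section \ref{sec:main}.
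\end{remark}

\begin{example}[Schr\"odinger, wave and Dirac propagators]
For $\LL=|\xi|^2$ and $\sigma=d/2$, Knapp boxes have bounded eccentricity. For $\LL=|\xi|$ and $\sigma=(d-1)/2$, they are comparable to angular sectors of a dyadic annulus. These are the shapes found in \cite{BV} and \cite{R}. The theorem applies to the massless Dirac system in $\R^3$ with data in $\dot H^{1/2}$ and remainder in $L^4_{t,x}$, a case excluded in \cite{FV}. It also applies to the Klein--Gordon and massive Dirac propagators, with $\sigma=d/2$ and $w(\lambda)=(1+\lambda)^{1+d/2}$.
\end{example}

\begin{example}[Non-elliptic and degenerate propagators]
Let $\LL$ be scalar, homogeneous and analytic away from the origin, with Hessian of rank at least $k\ge1$. Then (H2) holds with $\sigma=k/2$ by \cite{L}. The signature is arbitrary and the rank may vary. This includes, at the $L^2$ level, all the non-elliptic Schr\"odinger operators of \cite{FV}, and the Zakharov--Kuznetsov symbol $\xi_1|\xi|^2$ in $\R^3$. The rate need not come from curvature: for $\sum_j\pm\xi_j^k$, $k\ge3$, van der Corput's lemma gives (H2) with $\sigma=\frac12+\frac{d-1}k$.
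\end{example}

\begin{example}[Systems with crossing eigenvalues]
Let $\LL$ be $\alpha$-homogeneous, $\alpha\ne0,1$, and analytic and invertible away from the origin. Van der Corput's lemma along each ray gives (H2) with $\sigma=1/2$, however the eigenvalues cross. The theorem applies with this rate, and with any better one that the system may have.
\end{example}

The main point of the proof is that a solution which is as concentrated as (H2) allows must concentrate on a convex set. This is proved in Section \ref{sec:convex}. We normalize the concentration set by an affine map, so that it does not cluster near any hyperplane. The dispersive bound then forces the waves which reach a typical point of the set to come from $d+1$ transversal directions, and a multilinear estimate shows that the set fills a fixed proportion of the unit ball. The dichotomy between transversal and coplanar directions is that of Bourgain and Guth \cite{BoG}, and the multilinear estimate is a variant of the one by Bennett, Carbery and Tao \cite{BCT}. Sections \ref{sec:inv}, \ref{sec:main} and \ref{sec:opt} prove Theorems \ref{thm:inv}, \ref{thm:main} and \ref{thm:opt}. Two auxiliary lemmas are left to the Appendix.

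\section{Concentration on convex sets}\label{sec:convex}

A \emph{tame family} consists of the fibers of a tame set or function over a finite dimensional parameter. We use the following standard facts \cite{D,DM}. Anything defined from tame families by a first order formula is a tame family. A point can be selected tamely from each nonempty set of a tame family. A tame function is $C^2$ outside a closed null set. The sets of a tame family have a bounded number of connected components. For a tame family of functions of one variable, each domain splits into a bounded number of points and of intervals on which the function is $C^2$ and monotone.

The letter $C$ denotes large constants and $c$ small ones. They may change from line to line, and they depend on the tame families involved but not on their parameters. We need three consequences of the facts above, for members of a tame family on $\R^\nu$.

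\begin{itemize}
\item[(T1)] A function $m$ has total variation at most $C\sup|m|$ on every line.
\item[(T2)] Let $X$ lie in a cube of side $\rho$, and let $X^h=\{x:x+[-h,h]^\nu\subset X\}$. Then $|X\setminus X^h|\le Ch\rho^{\nu-1}$.
\item[(T3)] Let $\phi:I\subset\R\to\R^{\nu-1}$ and $0<h\le L$. If $|I|\ge CL^2/h$, some segment of length $L$, tangent to the graph of $\phi$, lies within distance $h$ of the graph.
\end{itemize}

Property (T1) follows from piecewise monotonicity. For (T2), put $X_0=X$ and $X_j=\{x:x+[-h,h]e_j\subset X_{j-1}\}$. Then $X_\nu=X^h$, and $X_{j-1}\setminus X_j$ meets each line parallel to $e_j$ in length at most $Ch$. For (T3), split the graph into boundedly many points and arcs on which each component of the unit tangent is monotone. One of the arcs contains at least $2\nu L/h$ disjoint subarcs of length $L$. On one of these the unit tangent varies by at most $h/L$, and we take the tangent segment at its initial point.

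In the rest of the section we fix a tame family of functions $m:\R^\nu\to\C$, $\nu\ge2$. Enlarging it, we assume that it is stable under conjugation and under linear changes of variables. We write $m=\widehat K$, so that $m(D)F=K*F$. The following result is the core of the paper.

\begin{prop}\label{prop:core}
Let $E\subset\R^\nu$ have finite positive measure, and let $0<\delta\le1/2$. Assume that
\[
|m|\le1,\qquad|K|\le|E|^{-1},\qquad\|\one_Em(D)\one_E\|_{L^2\to L^2}\ge\delta.
\]
Then there is a convex set $B$ with $|B|\le\delta^{-C}|E|$ and $|B\cap E|\ge\delta^C|E|$.
\end{prop}

We first show that the part of $K$ near $e_1$ has its frequencies in a set which, at all large scales, looks like a few hyperplanes normal to $e_1$.

\begin{lem}\label{lem:support}
Let $|m|\le1$, $|K|\le\vartheta$ with $\vartheta\ge1$, and $0<\eta,\kappa\le1/2$. There is a tame set $Z\subset\R^\nu$ with the following properties, where $C$ is independent of $\vartheta,\eta,\kappa$.
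\begin{itemize}
\item[(a)] If $\beta$ is smooth and supported in $\{|z-e_1|\le\kappa\}$, then $|\widehat{K\beta}|\le C\eta\|\beta\|_{C^{\nu+1}}$ outside $Z$.
\item[(b)] $Z$ is the union of at most $C$ sets of diameter at most $\kappa^{-1}\eta^{-C}\vartheta^2$.
\item[(c)] If $\rho\ge\eta^{-C}$ and $Q$ is a cube of side $\rho/\kappa$, the projection of $Z\cap Q$ on the first axis is covered by $C$ intervals of length $\rho$.
\end{itemize}
\end{lem}

\begin{proof}
Write $z=(z_1,z')$, and replace $K$, $\beta$, $m$ by $\kappa^{\nu-1}K(z_1,\kappa z')$, $\beta(z_1,\kappa z')$, $m(\zeta_1,\zeta'/\kappa)$. It is then enough to prove (a) for $\beta$ supported in $\{|z_1-1|\le1/2,\ |z'|\le1\}$, and (b), (c) with $\kappa=1$.

Call a vector $v=(1,v')$ \emph{steep} if $|v'|\le1/4$. Put $\Delta_vm=m(\cdot-v)-m$ and $h=\eta^\nu$. Let $Z$ be the set of $\zeta$ with this property: for every steep $v$ there is $k\in\{0,1,2,3\}$ such that
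\[
B(\zeta,1/\eta)\cap\{\operatorname{Re}(i^k\Delta_vm)>\eta\}
\]
contains a cube of side $h$. These sets $Z$ form a tame family, with $\eta$ among the parameters.

(a) Let $\zeta\notin Z$. By (T2) there is a steep $v$ such that $|\Delta_vm|\le2\eta$ on $B(\zeta,1/\eta)$, except on a set of measure $Ch\eta^{1-\nu}=C\eta$. On the support of $\beta$ we have $1/4\le v\cdot z\le7/4$. Hence $\tilde\beta=\beta/(e^{iv\cdot z}-1)$ is smooth, and its Fourier transform is bounded by $C\|\beta\|_{C^{\nu+1}}(1+|\cdot|)^{-\nu-1}$. Since $\widehat{K\beta}$ is a constant times the convolution of this Fourier transform with $\Delta_vm$, we get (a).

(b) Suppose that $Z$ contains $M$ points at mutual distance at least $3/\eta$. Taking $v=e_1$, they give $M$ disjoint cubes of side $h$. Let $\varphi\ge0$ be a bump function of integral one, adapted to $[-h/4,h/4]^\nu$. Then $|\Delta_{e_1}m*\varphi|\ge\eta$ on the concentric cubes of side $h/2$. By Plancherel's theorem,
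\[
M\eta^2h^\nu\lesssim\|m*\varphi\|_2^2\lesssim\vartheta^2\|\varphi\|_2^2\lesssim\vartheta^2h^{-\nu}.
\]
So each of the boundedly many components of $Z$ has diameter at most $\eta^{-C}\vartheta^2$.

(c) Suppose that a segment of length $L$, parallel to a steep vector $v$, lies within distance $1$ of $Z$. The tube of radius $2/\eta$ around its line contains $\gtrsim\eta L$ disjoint cubes of side $h$ on which $|\Delta_vm|>\eta$. By (T1), the integral of $|\Delta_vm|$ over this tube is at most $C\eta^{1-\nu}$. Therefore $L<L_0:=\eta^{-C}$.

Let $I$ be the projection of $Z\cap Q$, and select tamely $(s,\phi(s))\in Z\cap Q$ for $s\in I$. Piecewise monotonicity gives $\int_I|\phi'|\le C\rho$. Thus $|\phi'|\le1/4$ on a set $I_0$ with $|I\setminus I_0|\le C\rho$. By (T3) and the previous paragraph, $|I_0|\le CL_0^2$. Hence $|I|\le C\rho$ if $\rho\ge L_0^2$. As $I$ has boundedly many components, (c) follows.
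\end{proof}

\begin{lem}\label{lem:broad}
There is $C_0$ with the following property. Let $|m|\le1$, $|K|\le1$, $|E|\le1$ and $0<\ep\le1/2$. Let $B$ be convex with $\ep^{-C_0}\le|B|<\infty$, and assume that $|E\cap B'|\le\ep$ for every convex $B'$ with $|B'|\le|B|/2$. Then, for $|F|\le\one_E$,
\[
\big|\{x\in B:|K*F(x)|>3\ep\}\big|\le\ep^2.
\]
\end{lem}

\begin{proof}
The constants $C$ below do not depend on $C_0$. By John's theorem, an affine change of variables with Jacobian $\vartheta\simeq|B|$ turns $B$ into a subset of the unit ball of volume $\simeq1$. In the new variables,
\[
|K|\le\vartheta,\qquad\|F\|_2^2\le\vartheta^{-1},\qquad
|E\cap B'|\le\ep/\vartheta\ \text{ for convex $B'$ with }|B'|\le c.
\]
We must show that $|K*F|\le3\ep$ on the unit ball, outside a set of measure $\ep^2/\vartheta$.

\emph{The far part of the kernel.} Fix $\psi\in C_c^\infty(-1,1)$ with $0\le\psi\le1$ and $\psi(0)=1$. Let $\Psi(z)=\prod_j\psi(z_j/M)$. Then
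\[
K(1-\Psi)=\sum_jK_j,\qquad K_j=K\,\big(1-\psi(z_j/M)\big)\prod_{i<j}\psi(z_i/M).
\]
The Fourier transform of $K(1-\psi(z_j/M))$ is $m$ minus its mollification at scale $1/M$ in the variable $\zeta_j$. The other factors convolve it with a measure of bounded mass. So (T1) gives $\int|\widehat{K_j}|^2d\zeta_j\le C/M$ on every line parallel to $e_j$. Apply the Cauchy--Schwarz inequality in $\zeta_j$, and Plancherel's theorem in the other variables, to get
\[
\int_{|x_j|\le1}|K_j*F|^2dx\le CM^{-1}\vartheta^{-1}.
\]
With $M=C\ep^{-4}$, it follows that $|(K(1-\Psi))*F|\le\ep$ on the unit ball, outside a set of measure $\ep^2/(2\vartheta)$.

\emph{Coplanar directions.} Let $\tau=cM^{1-\nu}$. Let $\rho\le\tau$ be a power of $\ep$, to be fixed below. A smooth partition of unity at scale $\rho$ gives $\Psi=\sum_v\beta_v$, with $v\in\rho\Z^\nu$, $|v|\le CM$, and $\beta_v\ge0$ supported in $B(v,\nu\rho)$. Let $N_0\le\ep^{-C}$ be the number of terms, and put $u_v=(K\beta_v)*F$. Call $v$ \emph{significant at $x$} if $|u_v(x)|\ge\ep/N_0$.

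Suppose that all the $v$ which are significant at $x$ lie within $\tau$ of a hyperplane through the origin. The corresponding $\beta_v$ are supported in a convex set $\Pi$ of volume $C\tau M^{\nu-1}$, which is small by the choice of $\tau$. Hence
\[
|(K\Psi)*F(x)|\le\ep+\vartheta|E\cap(x-\Pi)|\le2\ep.
\]
At any other $x$ we can choose, one after another, significant $v_1,\dots,v_\nu$ such that each $v_i$ is at distance more than $\tau$ from the span of the previous ones. It remains to estimate, for each such tuple, the measure of the set $Y$ on which all the $v_i$ are significant.

\emph{Transversal directions.} Let $C_1$ be the number of intervals in Lemma \ref{lem:support}(c). Fix $\kappa$ so small that the exponent $\omega$ of Lemma \ref{lem:multi} is at most $1/(4\nu-4)$. This is possible because $C_1$ does not depend on $\kappa$.

Since $|\det(v_1,\dots,v_\nu)|\ge\tau^\nu$, the linear map $\Theta$ with $\Theta v_i=e_i$ satisfies $\|\Theta^{\pm1}\|\le\ep^{-C}$, independently of $\rho$. We fix $\rho=\ep^C$ so that $\Theta$ maps the support of $\beta_{v_i}$ into $B(e_i,\kappa)$, and we change variables by $\Theta$. This alters measures, the bound on $K$ and the norms $\|\beta_v\|_{C^{\nu+1}}\le\ep^{-C}$ by factors at most $\ep^{-C}$.

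Let $Z_i$ be given by Lemma \ref{lem:support} in the direction $e_i$, and let $u_i=\one_{Z_i}(D)u_{v_i}$. By (a),
\[
\|u_{v_i}-u_i\|_2^2\le\ep^{-C}\eta^2\vartheta^{-1},\qquad\|u_i\|_2^2\le\ep^{-C}\vartheta^{-1}.
\]
Split each $Z_i$ as in (b), and apply Lemma \ref{lem:multi} with $L=\eta^{-C}$ and $R=(\ep\eta)^{-C}\vartheta^2$. We obtain
\[
\int\prod_{i=1}^\nu|u_i|^{\frac2{\nu-1}}\le(\ep\eta)^{-C}\vartheta^{2\omega-\frac\nu{\nu-1}}
\le(\ep\eta)^{-C}\vartheta^{-1-\frac1{2\nu-2}}.
\]
By Chebyshev's inequality, the union of the at most $N_0^\nu$ sets $Y$ has measure at most
\[
\ep^{-C}\vartheta^{-1}\big(\eta^2+\eta^{-C}\vartheta^{-\frac1{2\nu-2}}\big).
\]
Choose $\eta$ to be a large power of $\ep$, and then $C_0$ large. This quantity is then at most $\ep^2/(2\vartheta)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:core}]
By scaling, we may assume $|E|=1$. Let $\ep=\delta^3/10$. Suppose that every convex set $B$ with $|B\cap E|\ge\ep$ has $|B|>\ep^{-C_0}$; we shall reach a contradiction.

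Put $E_0=E$. As long as $|E_{i-1}|>\ep$, choose a convex set $B_i$ with $|B_i\cap E_{i-1}|\ge\ep$ whose volume is less than twice the infimum among such sets. Put $A_i=B_i\cap E_{i-1}$ and $E_i=E_{i-1}\setminus A_i$. The process ends with a set $E_k$ of measure at most $\ep$. Lemma \ref{lem:broad} applies to $B_i$ and $E_{i-1}$. If $|F|\le\one_{E_{i-1}}$, then $|K*F|\le1$, and so
\[
\int_{A_i}|K*F|\le3\ep|A_i|+\ep^2\le4\ep|A_i|.
\]
The same holds for the adjoint operator.

Now $E\times E$ is the disjoint union of $E_k\times E_k$ and of the sets $A_i\times E_{i-1}$ and $E_i\times A_i$. Hence $\mathcal K=\one_Em(D)\one_E$ and its adjoint have norm at most $8\ep+\ep^2\le9\ep$ from $L^\infty$ to $L^1$. Moreover $\mathcal K$ has norm at most $1$ from $L^2$ to $L^\infty$ and from $L^1$ to $L^2$. Therefore
\[
\delta^3\le\|\mathcal K\|_{L^2\to L^2}^3=\|\mathcal K\mathcal K^*\mathcal K\|_{L^2\to L^2}\le9\ep,
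\]
which is false.
\end{proof}

\section{Proof of Theorem \ref{thm:inv}}\label{sec:inv}

We need two simple lemmas. The first is Knapp's example for systems.

\begin{lem}\label{lem:knapp}
Let $\Omega\subset\{\lambda/2\le|\xi|\le2\lambda\}$ be an ellipsoid or a parallelepiped. Assume that $\dist(\ell(\xi),\spec\LL(\xi))\le1/T$ on $\Omega$ for an affine function $\ell$. Then there is $f\neq0$, with Fourier support in $\Omega$, such that
\[
\|e^{it\LL(D)}f\|_{L^p_tL^q_x}\gtrsim T^{\frac1p}|\Omega|^{\frac12-\frac1q}\|f\|_2.
\]
Consequently {\rm(H2)} implies $|\Omega|\lesssim w(\lambda)T^{-\sigma}$.
\end{lem}

\begin{proof}
Choose measurably a unit eigenvector $e(\xi)$ whose eigenvalue $\mu(\xi)$ is within $1/T$ of $\ell(\xi)$. Some component satisfies $\int_\Omega|e_k|^2\ge|\Omega|/N$. Let $\widehat f=\one_\Omega\overline{e_k}\,e$, so that $\|f\|_2\lesssim|\Omega|^{1/2}$. The $k$-th component of the solution is a constant times $\int_\Omega e^{i(x\cdot\xi+t\mu(\xi))}|e_k|^2d\xi$. Its modulus is $\gtrsim|\Omega|$ when $|t|\le cT$ and $x+t\nabla\ell$ lies in a small multiple of the polar body of $\Omega-\Omega$, which has volume $\simeq|\Omega|^{-1}$. The last assertion follows by comparison with \eqref{eq:str}.
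\end{proof}

\begin{lem}\label{lem:few}
Let $\Sigma\subset\R^\nu$ belong to a tame family and contain no convex set of volume larger than $M\ge1$. For $0<\eta\le1/2$, at most $(M/\eta)^C$ cubes $Q$ of the unit lattice satisfy $|\Sigma\cap Q|\ge\eta$.
\end{lem}

\begin{proof}
Let $h=c\eta$, and let $Z$ be the set of centers of the balls of radius $2h$ contained in $\Sigma$. By (T2), each of the cubes in question meets $Z$. If a segment of length $L$ lies within distance $h$ of $Z$, its $h$-neighborhood lies in $\Sigma$, and so $Lh^{\nu-1}\lesssim M$. By tame selection and (T3), the projection of $Z$ on each coordinate axis has measure at most $(M/\eta)^C$. These projections have boundedly many components, and the lemma follows.
\end{proof}

We now prove the theorem. Put
\[
r=2+\frac2\sigma,\qquad\gamma=\frac12-\frac1r=\frac1{2+2\sigma},
\]
so that $(r,r)$ satisfies \eqref{eq:adm}. Since $\delta\le1/2$, constant factors can be absorbed in powers of $\delta$.

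\smallskip
\emph{Step 1: reduction to $p=q=r$.} Let
\[
f_\lambda=\big(w(\lambda)/w(|D|)\big)^{\frac12-\frac1q}P_\lambda f,\qquad u_\lambda=e^{it\LL(D)}P_\lambda f_\lambda.
\]
Then $\sum_\lambda\|f_\lambda\|_2^2\lesssim1$ and $S_qf=\sum_\lambda w(\lambda)^{1/q-1/2}u_\lambda$. For pairs $(\tilde p,\tilde q)$ satisfying \eqref{eq:adm}, consider
\[
\mathcal N(\tilde q)=\Big\|\Big(\sum_\lambda w(\lambda)^{\frac2{\tilde q}-1}|u_\lambda|^2\Big)^{\frac12}\Big\|_{L^{\tilde p}_tL^{\tilde q}_x}.
\]
By \eqref{eq:str} and Minkowski's inequality, $\mathcal N(\tilde q)\lesssim_{\tilde q}1$. By the Littlewood--Paley inequality, $\mathcal N(q)\gtrsim\delta$. By H\"older's inequality, $\log\mathcal N$ is a convex function of $1/\tilde q$, which ranges in an open interval. Hence $\mathcal N(r)\ge\delta^C$.

Let $\mathcal E_\lambda=w(\lambda)^{-\gamma}e^{it\LL(D)}P_\lambda$, and let $\mathcal E:\ell^2L^2\to L^r_{t,x}\ell^2$ be the diagonal operator with these entries. We have shown that the $\ell^2$-valued function $u=(\mathcal E_\lambda f_\lambda)_\lambda$ satisfies $\|u\|_r\ge\delta^C$.

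\smallskip
\emph{Step 2: a single level set.} This step is a Lorentz space refinement in the manner of \cite{KT,BS}. Let $\psi(t)=c\,t^{2k}e^{-|t|}$, with $k\ge\sigma/2$ an integer and $c$ chosen so that $\int_0^\infty\psi(V^{-2\gamma})\,dV/V=1$. Note that $\widehat\psi$ is a rational function. Let $K_\lambda(t,x)$ be the kernel of $e^{it\LL(D)}P_\lambda^2$. Then
\[
\mathcal E\mathcal E^*=\int_0^\infty\mathcal T_V\,\frac{dV}V,
\]
where $\mathcal T_V$ acts on the component $\lambda$ by space-time convolution with
\[
w(\lambda)^{-2\gamma}\psi(t/T_\lambda)K_\lambda(t,x),\qquad T_\lambda=(Vw(\lambda))^{2\gamma}.
\]
This convolution is $V^{2\gamma}m_{\lambda,V}(D)$, where
\[
m_{\lambda,V}(\tau,\xi)=\widehat\psi\big(T_\lambda(\tau-\LL(\xi))\big)\chi(\xi/\lambda)^2.
\]
The matrices $m_{\lambda,V}$ form a uniformly bounded tame family. By (H2), their kernels are bounded by $Cw(\lambda)T_\lambda^{-1-\sigma}=C/V$. Thus $\|\mathcal T_V\|_{L^1\ell^2\to L^\infty\ell^2}\lesssim V^{-2/r}$.

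The boundedness of $\mathcal E_\lambda^*:L^{r'}\to L^2$ gives
\[
\|(\mathcal T_VF)_\lambda(t)\|_{L^2_x}\lesssim w(\lambda)^{-\gamma}\big\|\psi((t-\cdot)/T_\lambda)F_\lambda\big\|_{L^{r'}(\R^{1+d})}.
\]
Since $r'<2$, Minkowski's inequality yields $\|\mathcal T_V\|_{L^{r'}\ell^2\to L^2\ell^2}\lesssim V^\gamma$. Call $F$ an \emph{atom of size $a$} if $|F|\le a^{-1/r'}\one_E$ for a set with $|E|=a$. As $\mathcal T_V$ is self-adjoint, atoms $F,G$ of sizes $a\le b$ satisfy
\begin{equation}\label{eq:atoms}
|\langle\mathcal T_VF,G\rangle|\lesssim\min\big\{(ab/V^2)^{1/r},(V/b)^\gamma\big\}.
\end{equation}
Splitting the integral at $V=a^{1/4}b^{3/4}$, we get $|\langle\mathcal E^*F,\mathcal E^*G\rangle|\lesssim(a/b)^c$.

Let $u^*$ be the decreasing rearrangement of $|u|$, and let $c_j=2^{j/r}u^*(2^j)$ for $j\in\Z$. If $c_j>0$, choose $E_j$ of measure $2^j$ on which $|u|\ge u^*(2^j)$, and set $F_j=2^{-j/r'}\one_{E_j}u/|u|$. Then $\langle(f_\lambda)_\lambda,\mathcal E^*F_j\rangle\ge c_j$. The Gram matrix of the vectors $\mathcal E^*F_j$ is bounded on $\ell^2$, by the decay just proved, so $\sum c_j^2\lesssim1$. On the other hand $\sum c_j^r\ge\|u\|_r^r\ge\delta^C$. Since $r>2$, some $c_j$ is at least $\delta^C$. We have found a set $E$ and an atom $F$ of size $|E|$, supported in $E$, with
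\begin{equation}\label{eq:level}
|u|\ge\delta^C|E|^{-1/r}\ \text{ on }E,\qquad\|\mathcal E^*F\|\ge\delta^C.
\end{equation}

\smallskip
\emph{Step 3: a single tube.} By \eqref{eq:atoms} and \eqref{eq:level}, there is $V$ with $\delta^C\le V/|E|\le\delta^{-C}$ and $|\langle\mathcal T_VF,F\rangle|\ge\delta^C$. Since $\|F\|_2^2\le|E|^{-2\gamma}$, some entry $m$ of some $m_{\lambda,V}$ satisfies $\|\one_Em(D)\one_E\|\ge\delta^C$. Apply Proposition \ref{prop:core}, with $\nu=d+1$, to $\delta^Cm$. We obtain a convex set $B$ with $|B|\le\delta^{-C}|E|$ and $|B\cap E|\ge\delta^C|E|$.

Enclose $B$ in an ellipsoid of comparable volume. The time slices of an ellipsoid are homothetic, and their centers lie on a line. So we may assume that
\[
B=\{(t,x):|t-t_0|\le T,\ A^{\mathsf T}(x-x_0-tv)\in[-1,1]^d\},\qquad|B|\simeq T/|\det A|.
\]
By \eqref{eq:level}, $\int_B|u|^2\ge\delta^C|B|^{2\gamma}$. With $\mu_\lambda=w(\lambda)|B|T^{-1-\sigma}$, this reads
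\[
\sum_\lambda\mu_\lambda^{-2\gamma}\,\frac1T\int_B|u_\lambda|^2\ge\delta^C.
\]
By H\"older's inequality and \eqref{eq:str}, $T^{-1}\int_B|u_\lambda|^2\lesssim\mu_\lambda^{1-2/\tilde q}\|f_\lambda\|_2^2$ for every admissible $\tilde q$. Taking $\tilde q$ on either side of $r$, the term of index $\lambda$ is at most $C\min(\mu_\lambda,\mu_\lambda^{-1})^c\|f_\lambda\|_2^2$. We may therefore keep only the $\lambda$ with $\delta^C\le\mu_\lambda\le\delta^{-C}$, which we call \emph{good}:
\begin{equation}\label{eq:good}
\sum_{\lambda\text{ good}}\frac1T\int_B|u_\lambda|^2\ge\delta^C.
\end{equation}
There may be infinitely many good $\lambda$, for instance when $w$ is constant.

\smallskip
\emph{Step 4: a single frequency cell.} A \emph{cell} is the preimage of a half-open unit lattice cube under the map $(\tau,\xi)\mapsto(T(\tau+v\cdot\xi),A^{-1}\xi)$. Cells are dual to $B$ and have volume $\simeq|B|^{-1}$. For a cell $Q$, let $\Pi_Q(\xi)$ be the spectral projection of $\LL(\xi)$ on the eigenvalues $\tau$ with $(\tau,\xi)\in Q$. Put
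\[
u_{\lambda,Q}=\Pi_Q(D)u_\lambda,\qquad X_{\lambda,Q}=\{\xi:\lambda/2\le|\xi|\le2\lambda,\ \Pi_Q(\xi)\ne0\}.
\]
Multiply $u_\lambda$ by a Schwartz function adapted to $B$, of modulus at least $1$ on $B$, whose Fourier support lies in boundedly many cells. Plancherel's theorem gives $\int_B|u_\lambda|^2\lesssim|B|\sum_Q\|u_{\lambda,Q}\|_\infty^2$. Thus \eqref{eq:good} implies
\[
\sum_{\lambda\text{ good}}\sum_Q\|u_{\lambda,Q}\|_\infty^2\ge\delta^C|\det A|.
\]
We also have $\|u_{\lambda,Q}\|_\infty^2\lesssim|X_{\lambda,Q}|\,\|\Pi_Q(D)f_\lambda\|_2^2$. So, for a suitable $\eta=\delta^C$, half of this lower bound comes from the pairs with $\lambda$ good and $|X_{\lambda,Q}|\ge\eta|\det A|$.

We claim that there are at most $\delta^{-C}$ such pairs. Each $Q$ occurs in at most $C/\eta$ of them. If it occurs, then $|\Sigma\cap Q|\ge\eta|Q|$, where
\[
\Sigma=\{(\tau,\xi):\xi\ne0,\ w(|\xi|)\le w_0,\ \dist(\tau,\spec\LL(\xi))\le1/T\}
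\]
and $w_0=\delta^{-C}T^{1+\sigma}/|B|$. By Lemma \ref{lem:few} and John's theorem, it suffices to show that every closed ellipsoid in $\Sigma$ has volume at most $\delta^{-C}/|B|$.

Let $\Omega_0$ be the projection of such an ellipsoid on the $\xi$-space. Its chords in the $\tau$-direction have length at most $2N/T$, and their midpoints form the graph of an affine function on $\Omega_0$. Let $\xi_*\in\Omega_0$ have maximal modulus. Lemma \ref{lem:knapp} applies to $\xi_*+(\Omega_0-\xi_*)/4$, with $\lambda=|\xi_*|$, and gives $|\Omega_0|\lesssim w_0T^{-\sigma}$. The ellipsoid thus has volume $\lesssim w_0T^{-1-\sigma}$, and the claim is proved.

We conclude that there are a good $\lambda$, a cell $Q$ and a point $(t,x)$ such that
\begin{equation}\label{eq:cell}
\Big|\int\varphi(\xi)e^{ix\cdot\xi}e^{it\LL(\xi)}\widehat f(\xi)\,d\xi\Big|\ge\delta^C|\det A|^{1/2},
\end{equation}
where $\varphi(\xi)=\Pi_Q(\xi)\chi(\xi/\lambda)^2(w(\lambda)/w(|\xi|))^{1/2-1/q}$.

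\smallskip
\emph{Step 5: a Knapp box.} The matrix $\varphi$ belongs to a bounded tame family and vanishes outside $X_{\lambda,Q}$, which lies in a translate of $A[0,1]^d$. Divide this translate into $M^d$ congruent boxes. Let $\varphi_M$ be the average of $\varphi$ on each box contained in $X_{\lambda,Q}$, and zero elsewhere. By (T1) and (T2), applied in the variable $A^{-1}\xi$,
\[
\|\varphi-\varphi_M\|_2^2\lesssim\|\varphi-\varphi_M\|_1\lesssim|\det A|/M.
\]
For a suitable integer $M\le\delta^{-C}$, we can then replace $\varphi$ by $\varphi_M$ in \eqref{eq:cell}. Hence one of the boxes $\Omega\subset X_{\lambda,Q}$ satisfies
\[
|e^{it\LL(D)}\one_\Omega(D)f(x)|\ge\delta^C|\Omega|^{1/2}.
\]
On $\Omega$, an affine function of the form $\tau_0-v\cdot\xi$ is within $1/T$ of $\spec\LL(\xi)$. Since $\lambda$ is good,
\[
T^{-\sigma}\simeq\mu_\lambda|\det A|/w(\lambda)\le\delta^{-C}|\Omega|/w(\lambda).
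\]
So $\Omega$ is a $\delta^{-C}$-Knapp box. The refined inequality follows by normalizing $f$ and using \eqref{eq:str}.\qed

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

We follow the extraction scheme of \cite{G,FV}. Some care is needed for \eqref{eq:orth}, because frames do not come from a group.

For a bounded sequence $\mathbf R=(R_n)$, let $\Gamma(\mathbf R)$ be the supremum of the norms of the weak limits of $g_n^{-1}R_n$, over all subsequences and all Knapp frames. Passing to a subsequence does not increase $\Gamma$. Let $e$ be a coordinate vector of $\C^N$ and $\widehat U=\one_{[0,1]^d}\,e$. Then $\langle R_n,g_nU\rangle$ is a constant times a component of
\[
|\Omega_n|^{-1/2}e^{-it_n\LL(D)}\one_{\Omega_n}(D)R_n(x_n),\qquad\Omega_n=\xi_n+A_n[0,1]^d.
\]
Therefore Theorem \ref{thm:inv} gives, for $0<\delta\le1/2$,
\begin{equation}\label{eq:Gamma}
\limsup_n\|R_n\|_2<1,\quad\limsup_n\|S_qR_n\|_{L^p_tL^q_x}>\delta
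\quad\Longrightarrow\quad\Gamma(\mathbf R)\ge\delta^C.
\end{equation}

We may assume $\|f_n\|_2\le1/2$. Put $R^0_n=f_n$. Given $\mathbf R^{k-1}$, choose a subsequence and a Knapp frame such that
\[
(g^k_n)^{-1}R^{k-1}_n\rightharpoonup U^k,\qquad\|U^k\|_2\ge\tfrac12\Gamma(\mathbf R^{k-1}).
\]
Put $R^k_n=R^{k-1}_n-g^k_nU^k$. Then $(g^k_n)^{-1}R^k_n\rightharpoonup0$, and
\[
\|R^{k-1}_n\|_2^2=\|U^k\|_2^2+\|R^k_n\|_2^2+o(1).
\]

We prove \eqref{eq:orth} by induction on $k$. Let $j<k$, and assume that $(g^j_n)^{-1}R^{k-1}_n\rightharpoonup0$. By Lemma \ref{lem:weak}, along a further subsequence $(g^j_n)^{-1}g^k_n$ converges weakly to a partial isometry $W$. Let $H=W^*WU^k$. Since $\|WH\|_2=\|H\|_2$, the convergence is strong on $H$, that is, $\|g^k_nH-g^j_nWH\|_2\to0$. Hence
\[
\|WU^k\|_2^2=\langle U^k,H\rangle=\lim_n\langle R^{k-1}_n,g^k_nH\rangle=\lim_n\langle R^{k-1}_n,g^j_nWH\rangle=0.
\]
Thus $(g^j_n)^{-1}g^k_nU^k\rightharpoonup0$, and so $(g^j_n)^{-1}R^k_n\rightharpoonup0$.

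Along the diagonal subsequence we have \eqref{eq:dec}, \eqref{eq:orth} and \eqref{eq:pyth}. By \eqref{eq:pyth}, $\Gamma(\mathbf R^J)\le2\|U^{J+1}\|_2\to0$. Now \eqref{eq:rest} follows from \eqref{eq:Gamma}.\qed

\begin{proof}[Proof of the last assertion of Remark \ref{rem:infty}]
The operators in \eqref{eq:FV} form a unitary group on $\dot H^s$. A sequence in this group with convergent parameters converges strongly. A sequence whose parameters leave every compact set tends weakly to zero. This is clear from Fourier supports if the scales tend to $0$ or $\infty$, and otherwise it follows from \cite[Lemma A.1]{FV}.

So the extraction above applies with this group in place of the Knapp frames, and \eqref{eq:orth} forces the parameters of two nonzero profiles to diverge. The refined Sobolev inequality \cite{GMO} reads
\[
\|u\|_{L^{2d/(d-2s)}}\lesssim\|u\|_{\dot H^s}^{1-\frac{2s}d}\Big(\sup_\lambda\lambda^{s-\frac d2}\|P_\lambda u\|_\infty\Big)^{\frac{2s}d}.
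\]
Each component of $\lambda^{s-d/2}P_\lambda e^{it\LL(D)}R(x)$ is the $\dot H^s$ product of $R$ with the image of a fixed function under an element of the group. Taking the supremum over $t$, we get
\[
\limsup_n\|e^{it\LL(D)}R^J_n\|_{L^\infty_tL^{2d/(d-2s)}_x}\lesssim\Gamma(\mathbf R^J)^{2s/d}\to0.
\]
Interpolation gives the whole range $p<\tilde p\le\infty$.
\end{proof}

\section{Proof of Theorem \ref{thm:opt}}\label{sec:opt}

The last assertion follows from the first. Indeed, \eqref{eq:dec} and \eqref{eq:pyth} give $\operatorname{Re}\langle f_n,g^1_nU^1\rangle\to\|U^1\|_2^2$, so $U^1=0$. Inductively all the profiles vanish, and $R^J_n=f_n$.

\smallskip
(i) Fix $\varphi\ne0$ with $\widehat\varphi\in C_c^\infty(\R^d\setminus\{0\})$, and put
\[
f_n=n^{-1/2}\sum_{j=1}^ne^{ijT_n\LL(D)}\varphi,\qquad T_n\ge n^{2/\sigma}.
\]
By (H2), this sequence is bounded. Let $U$ be a Schwartz function and $(g_n)$ a frame. Estimating on the Fourier side, and by (H2), we find
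\begin{align*}
|\langle e^{it\LL(D)}\varphi,g_nU\rangle|
&\lesssim\min\big\{1,\ |\det A_n|^{\frac12},\ |\det A_n|^{-\frac12}|t-t_n|^{-\sigma}\big\}\\
&\le\min\{1,|t-t_n|^{-\sigma/2}\}.
\end{align*}
Hence $|\langle f_n,g_nU\rangle|\lesssim n^{-1/2}$. On the other hand, $S_qf_n$ is $n^{-1/2}$ times the sum of $n$ time translates of $S_q\varphi\in L^2_tL^q_x$. If $T_n$ grows fast enough, $\|S_qf_n\|_{L^2_tL^q_x}\to\|S_q\varphi\|_{L^2_tL^q_x}>0$.

\smallskip
In the other two cases we take $\widehat f_n=|X_n|^{-1/2}\one_{X_n}$, for sets $X_n$ with the following property:
\begin{equation}\label{eq:nonconvex}
\Omega_n\text{ convex},\quad|\Omega_n\cap X_n|\gtrsim|X_n|\quad\Longrightarrow\quad|\Omega_n|/|X_n|\to\infty,
\end{equation}
along any subsequence. This implies $g_n^{-1}f_n\rightharpoonup0$ for all frames. Indeed, if $\widehat U$ is bounded and compactly supported, then for some convex sets $\Omega_n$
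\[
|\langle f_n,g_nU\rangle|^2\lesssim\frac{|\Omega_n\cap X_n|^2}{|\Omega_n||X_n|}
\le\min\Big\{\frac{|\Omega_n\cap X_n|}{|X_n|},\frac{|X_n|}{|\Omega_n|}\Big\}.
\]

\smallskip
(ii) Van der Corput's lemma in the radial variable gives (H2). Let $X_n=\{||\xi|-1|\le1/n\}$, $n\ge2$. A slab of width $\rho$ contains a fraction $O(\rho^{1/2})$ of $X_n$. So a convex set containing a fixed fraction of $X_n$ has volume $\gtrsim1$, and \eqref{eq:nonconvex} holds. Moreover $|S_\infty f_n(t,0)|\gtrsim n^{-1/2}$ for $|t|\le n^2$, whence $\|S_\infty f_n\|_{L^4_tL^\infty_x}\gtrsim1$.

\smallskip
(iii) We perturb $\xi_1\xi_2$ so that it becomes affine on a sequence of sawtooth arcs. Let $a_n=1+2^{-n}$, $l_n=2^{-n-3}$, $I_n=[a_n,a_n+l_n)$ and $I_n'=(a_n-l_n,a_n+2l_n)$. The intervals $I'_n$ have disjoint closures. Take $\rho_n\in C_c^\infty(I_n')$ equal to $1$ on $I_n$, and a smooth $1$-periodic function $\psi$ with $\psi(y)=y$ on $[0,1/2]$. Put
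\[
h_n(y)=b_n\psi\big(n(y-a_n)/l_n\big),\qquad0<b_n\le1/n.
\]
For small $b_n$, the arc $\{(y,1+h_n(y)):y\in I_n'\}$ is transversal to the rays from the origin. Hence there is a smooth $2$-homogeneous function $H_n$, vanishing outside the cone over the arc, with
\[
H_n(y,1+h_n(y))=\rho_n(y)(y-a_n)h_n(y).
\]
We take $b_n$ so small that these cones are disjoint, and that the $C^{n+2}$ norm of $H_n$ on $\{1/2\le|\xi|\le4\}$ is at most $cl_n$. Then $\LL=\xi_1\xi_2-\sum_nH_n$ is smooth away from the origin and has nondegenerate Hessian. Stationary phase and scaling give (H2) with $\sigma=1$ and $w=1$.

Let
\[
X_n=\big\{\xi:\ \xi_1\in I_n,\ \ n(\xi_1-a_n)/l_n\in[0,\tfrac12]+\Z,\ \ |\xi_2-1-h_n(\xi_1)|\le b_n^2\big\},
\]
which lies in the $n$-th cone if $b_n$ is small. It consists of $n$ equally spaced translates of a parallelogram. Thus $|X_n|=l_nb_n^2$ and $|X_n+X_n|\le8|X_n|$.

With $\ell_n(\xi)=\xi_1+a_n\xi_2-a_n$, we have $\LL-\ell_n=(\xi_1-a_n)(\xi_2-1)-H_n$ on $X_n$. This function vanishes on the arc over $I_n$, and its $\xi_2$-derivative is at most $2l_n$ in modulus. So $|\LL-\ell_n|\le2|X_n|$ on $X_n$. For $|t|\le1/(2|X_n|)$, put $F=e^{it(\LL-\ell_n)}\widehat f_n$. Then
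\[
\|e^{it\LL(D)}f_n\|_{L^4_x}^4\simeq\|F*F\|_2^2\ge\frac{|\int F|^4}{|X_n+X_n|}\gtrsim|X_n|.
\]
Hence $\|S_4f_n\|_{L^4_{t,x}}\gtrsim1$.

Finally, let $\Omega_n$ be convex and contain a fixed fraction of $X_n$. It contains a fixed fraction of one of the parallelograms. So $\Omega_n-\Omega_n$ contains a vector $(sl_n/n,\,sb_n+O(b_n^2))$ with $s\simeq1$. It also contains a vector $(s'l_n,O(b_n))$ with $s'\simeq1$. For large $n$, the determinant of these two vectors has modulus $\gtrsim l_nb_n$. Therefore $|\Omega_n|\gtrsim|X_n|/b_n$, which is \eqref{eq:nonconvex}.\qed

\appendix
\section{}\label{sec:appendix}

We prove here the two lemmas used in Sections \ref{sec:convex} and \ref{sec:main}. The first is a version of the multilinear restriction theorem of \cite{BCT} for rough sets. The method, an induction on scales based on the Loomis--Whitney inequality, is that of Guth \cite{Gu} and Bejenaru \cite{Be}.

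\begin{lem}\label{lem:multi}
Let $L,R\ge1$ and $0<\kappa\le1/2$. Let $Z_1,\dots,Z_\nu\subset\R^\nu$ have diameter at most $R$. Assume that, for all $\rho\ge L$ and all cubes $Q$ of side $\rho/\kappa$, the projection of $Z_i\cap Q$ on the $i$-th axis is covered by $C_1$ intervals of length $\rho$. There is $C_2=C_2(\nu,C_1)\ge1$ such that, if $\widehat{u_i}$ vanishes outside $Z_i$,
\[
\int\prod_{i=1}^\nu|u_i|^{\frac2{\nu-1}}\le C_2^2R^\omega L^{\frac\nu{\nu-1}}\prod_{i=1}^\nu\|u_i\|_2^{\frac2{\nu-1}},
\qquad\omega=\frac{\log C_2}{\log(1/\kappa)}.
\]
\end{lem}

\begin{proof}
In this proof, constants depend only on $\nu$ and $C_1$. Let $\mathcal A(\rho)$ be the best constant in
\[
\int\prod_i|u_i|^{\frac2{\nu-1}}\le\mathcal A(\rho)\prod_i\big(\rho\|u_i\|_2^2\big)^{\frac1{\nu-1}}
\]
for functions with Fourier support in the closed $\rho$-neighborhoods of the $Z_i$. By the inequalities of H\"older and Bernstein, $\mathcal A(\rho)\le C_2$ for $\rho\ge R$. It suffices to show that $\mathcal A(\rho)\le C_2\mathcal A(\rho/\kappa)$ for $\rho\ge L$, and to iterate.

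Put $s=\rho/\kappa$. Fix a Schwartz function $\varphi\ne0$ with Fourier support in $B(0,1/2)$, and let $\varphi_y(x)=\varphi(s(x-y))$. The function $u_i\varphi_y$ has Fourier support in the $s$-neighborhood of $Z_i$. Put $E_i(y)=s^\nu\|u_i\varphi_y\|_2^2$. Then
\begin{align*}
\int\prod_i|u_i|^{\frac2{\nu-1}}dx&\simeq s^\nu\iint\prod_i|u_i\varphi_y|^{\frac2{\nu-1}}dx\,dy
\le\mathcal A(s)\int\prod_iE_i(y)^{\frac1{\nu-1}}dy\\
&\le\mathcal A(s)\prod_i\Big(\int\sup_{y_i}E_i(y)\,dy'\Big)^{\frac1{\nu-1}}.
\end{align*}
The last step is the Loomis--Whitney inequality, and $y'$ denotes the variables other than $y_i$.

Split $u_i=\sum_Qu_{i,Q}$ according to a tiling of the frequency space by cubes of side $s$. The Fourier supports of the functions $u_{i,Q}\varphi_y$ have bounded overlap, so $E_i(y)\lesssim\sum_Qs^\nu\|u_{i,Q}\varphi_y\|_2^2$. The Fourier support of $u_{i,Q}$ projects on the $i$-th axis into a set of measure $\lesssim\rho$. Hence $\sup_{x_i}|u_{i,Q}|^2\lesssim\rho\int|u_{i,Q}|^2dx_i$, and
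\[
\int\sup_{y_i}E_i\,dy'\lesssim\sum_Q\int\sup_{x_i}|u_{i,Q}|^2dx'\lesssim\rho\|u_i\|_2^2.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:weak}
Assume {\rm(H1)}, and let $(g_n)$, $(g_n')$ be frames. Along a subsequence, $g_n^{-1}g_n'$ converges in the weak operator topology to a partial isometry, possibly zero.
\end{lem}

\begin{proof}
On the Fourier side, $g_n^{-1}g_n'$ has the form
\[
F\mapsto e^{i\Phi_n(\eta)}|\det B_n|^{1/2}F(B_n\eta+b_n),
\]
where the hermitian matrices $\Phi_n$ belong to a tame family. Test it on two bounded functions supported in a ball $B_0$. The result is $O(|O_n\cap B_0|\,|O_n|^{-1/2})$, where $O_n$ is the ellipsoid $\{\eta:B_n\eta+b_n\in B_0\}$. If this tends to zero for every $B_0$, the weak limit is zero.

Otherwise, along a subsequence, $|O_n|\lesssim1$ and $|O_n\cap B_0|\gtrsim1$. The axes of $O_n$ are then bounded above and below, and its center is bounded. So we may assume that the affine maps converge to an invertible one. It remains to show that a subsequence of $e^{i\Phi_n}$ converges weakly-$*$ to a function whose values are partial isometries.

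By tame selection, $\Phi_n=\sum_{k=1}^N\phi_{n,k}\pi_{n,k}$, with real $\phi_{n,k}$ and mutually orthogonal rank one projections $\pi_{n,k}$, all in tame families. By (T1) and the compactness of $BV_{\rm loc}\subset L^1_{\rm loc}$, we may assume that each $\pi_{n,k}$ converges almost everywhere. It thus suffices to find, for a real sequence $\phi_n$ in a tame family, a weak-$*$ limit of $e^{i\phi_n}$ whose modulus takes only the values $0$ and $1$.

For an integer $M\ge1$, let $X_{n,M}$ be the set where $\phi_n$ is differentiable and $\max_l|\partial_l\phi_n|\le M$. For fixed $M$, the functions $e^{i\phi_n}\one_{X_{n,M}}$ have uniformly bounded variation on unit segments parallel to the axes. By a diagonal argument, they converge almost everywhere to a function $F_M$, for every $M$. We have $|F_M|\in\{0,1\}$, and $F_{M+1}=F_M$ wherever $F_M\ne0$.

Up to a null set, the complement of $X_{n,M}$ is a disjoint union of $d$ tame sets, with $|\partial_l\phi_n|>M$ on the $l$-th one. On a line parallel to $e_l$, that set consists of boundedly many points and intervals on which $\partial_l\phi_n$ is continuous and monotone. Van der Corput's lemma gives
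\[
\Big|\int_{Q\setminus X_{n,M}}e^{i\phi_n}\Big|\le C_Q/M
\]
for every cube $Q$ with sides parallel to the axes. Hence $e^{i\phi_n}$ converges weakly-$*$ to $\lim_MF_M$, which has modulus $0$ or $1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BG} H. Bahouri and P. G\'erard, \emph{High frequency approximation of solutions to critical nonlinear wave equations}, Amer. J. Math. 121 (1999).

\bibitem{BS} J.-G. Bak and A. Seeger, \emph{Extensions of the Stein--Tomas theorem}, Math. Res. Lett. 18 (2011).

\bibitem{BV} P. B\'egout and A. Vargas, \emph{Mass concentration phenomena for the $L^2$-critical nonlinear Schr\"odinger equation}, Trans. Amer. Math. Soc. 359 (2007).

\bibitem{Be} I. Bejenaru, \emph{The multilinear restriction estimate: a short proof and a refinement}, arXiv:1601.03336.

\bibitem{BCT} J. Bennett, A. Carbery and T. Tao, \emph{On the multilinear restriction and Kakeya conjectures}, Acta Math. 196 (2006).

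\bibitem{BoG} J. Bourgain and L. Guth, \emph{Bounds on oscillatory integral operators based on multilinear estimates}, Geom. Funct. Anal. 21 (2011).

\bibitem{BOS} B. Bruce, D. Oliveira e Silva and B. Stovall, \emph{Existence of maximizers for $L^p$ Fourier extension from the hyperbolic paraboloid}, arXiv:2607.13181.

\bibitem{CK} R. Carles and S. Keraani, \emph{On the role of quadratic oscillations in nonlinear Schr\"odinger equations II. The $L^2$-critical case}, Trans. Amer. Math. Soc. 359 (2007).

\bibitem{DFY} B. Di, C. Fan and D. Yan, \emph{On profile decomposition for Airy type equation}, arXiv:2306.13311.

\bibitem{DMPS} B. Dodson, J. L. Marzuola, B. Pausader and D. Spirn, \emph{The profile decomposition for the hyperbolic Schr\"odinger equation}, arXiv:1708.08014.

\bibitem{D} L. van den Dries, \emph{Tame topology and o-minimal structures}, Cambridge University Press, 1998.

\bibitem{DM} L. van den Dries and C. Miller, \emph{Geometric categories and o-minimal structures}, Duke Math. J. 84 (1996).

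\bibitem{FV} L. Fanelli and N. Visciglia, \emph{The lack of compactness in the Sobolev-Strichartz inequalities}, arXiv:1110.6602.

\bibitem{FLS} R. L. Frank, E. H. Lieb and J. Sabin, \emph{Maximizers for the Stein--Tomas inequality}, Geom. Funct. Anal. 26 (2016).

\bibitem{G} P. G\'erard, \emph{Description du d\'efaut de compacit\'e de l'injection de Sobolev}, ESAIM Control Optim. Calc. Var. 3 (1998).

\bibitem{GMO} P. G\'erard, Y. Meyer and F. Oru, \emph{In\'egalit\'es de Sobolev pr\'ecis\'ees}, S\'eminaire EDP, \'Ecole Polytechnique, 1996--1997.

\bibitem{Gu} L. Guth, \emph{A short proof of the multilinear Kakeya inequality}, arXiv:1409.4683.

\bibitem{HT} S. Hadama and S. Toyoshima, \emph{Endpoint orthonormal Strichartz estimates}, arXiv:2608.21823.

\bibitem{JSS} J. Jiang, S. Shao and B. Stovall, \emph{Linear profile decompositions for a family of fourth order Schr\"odinger equations}, arXiv:1410.7520.

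\bibitem{KT} M. Keel and T. Tao, \emph{Endpoint Strichartz estimates}, Amer. J. Math. 120 (1998).

\bibitem{KM} C. E. Kenig and F. Merle, \emph{Global well-posedness, scattering and blow-up for the energy-critical, focusing, non-linear Schr\"odinger equation in the radial case}, Invent. Math. 166 (2006).

\bibitem{K} S. Keraani, \emph{On the defect of compactness for the Strichartz estimates of the Schr\"odinger equations}, J. Differential Equations 175 (2001).

\bibitem{KSV} R. Killip, B. Stovall and M. Visan, \emph{Scattering for the cubic Klein--Gordon equation in two space dimensions}, Trans. Amer. Math. Soc. 364 (2012).

\bibitem{KV} R. Killip and M. Visan, \emph{Nonlinear Schr\"odinger equations at critical regularity}, Clay Math. Proc. 17 (2013).

\bibitem{L} W. Littman, \emph{Fourier transforms of surface-carried measures and differentiability of surface averages}, Bull. Amer. Math. Soc. 69 (1963).

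\bibitem{MV} F. Merle and L. Vega, \emph{Compactness at blow-up time for $L^2$ solutions of the critical nonlinear Schr\"odinger equation in 2D}, Internat. Math. Res. Notices (1998).

\bibitem{R} J. Ramos, \emph{A refinement of the Strichartz inequality for the wave equation with applications}, Adv. Math. 230 (2012).

\bibitem{RV} K. M. Rogers and A. Vargas, \emph{A refinement of the Strichartz inequality on the saddle and applications}, J. Funct. Anal. 241 (2006).

\bibitem{S} S. Solimini, \emph{A note on compactness-type properties with respect to Lorentz norms of bounded subsets of a Sobolev space}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 12 (1995).

\bibitem{T} T. Tao, \emph{A sharp bilinear restriction estimate for paraboloids}, Geom. Funct. Anal. 13 (2003).

\end{thebibliography}

\end{document}
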